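\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\cl}{cl}

\title{\scshape Packing and covering for topological cycle matroids of arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Packing/Covering Conjecture for countable families of topological cycle matroids of arbitrary graphs. The graphs may have any cardinality and need not be related to each other. The theorem holds in a minor-closed class of matroids that also contains all finitary and all countable cofinitary matroids.
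\end{abstract}

\section{Introduction}

A good reason for wanting the cycles of a graph to form a matroid is that the theorems on packing and covering with bases then apply to it. For infinite graphs this is a programme in two steps. Carmesin \cite{C} carried out the first: the topological cycles of any graph that avoid its dominated ends form a matroid. Here we carry out the second and prove the packing and covering theorem for these matroids.

The form of that theorem was proposed by Bowler and Carmesin \cite{BC1}. Let $(M_i\mid i\in I)$ be a nonempty family of matroids on a set $E$. A \emph{packing} consists of disjoint spanning sets, one for each $M_i$. A \emph{covering} consists of independent sets, one for each $M_i$, with union $E$. The family \emph{satisfies Packing/Covering} if there is a partition $E=P\,\dot\cup\,Q$ such that the restrictions $M_i|P$ have a packing and the contractions $M_i/P$ have a covering. The Packing/Covering Conjecture says that every family does. It is equivalent to Nash-Williams' Intersection Conjecture extended to all matroids \cite{BC1}, and it implies the infinite Menger theorem of Aharoni and Berger \cite{AB,ACF}. A counterexample to the unrestricted conjecture was recently announced \cite{O}. So the problem is to decide whether it holds for the matroids that occur in applications.

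Packing/Covering is known for finite families of nearly finitary matroids \cite{ACF,BC1} and for families with only countably many circuits \cite{BC1}. Jo\'o \cite{J1,J2} proved it on countable ground sets when each matroid is finitary or cofinitary. The matroids of \cite{C} generally lie outside these classes. The closest result for matroids of their kind is due to Bowler and Carmesin \cite{BC2}. It treats pairs with a common tree-decomposition along 2-separations into finite parts, and allows arbitrary Borel sets of ends.

\vspace{0.3cm}

For a Borel set $\Psi$ of undominated ends of a graph $G$, let $M_\Psi(G)$ be the matroid of \cite{C} whose circuits are the edge sets of the topological cycles using only ends from $\Psi$. When $\Psi$ consists of all undominated ends, we call it the \emph{topological cycle matroid} of $G$. This is the matroid of the space DTOP in \cite{C}. Our main result is as follows.

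\begin{thm}\label{graphs}
Every countable family of topological cycle matroids on a common ground set satisfies Packing/Covering. More generally, this holds for every countable family of minors of matroids $M_{\Psi_i}(G_i)$, where the $G_i$ are arbitrary graphs and $\Psi_i$ is a $G_\delta$ subset of the space of undominated ends of $G_i$.
\end{thm}

There is no restriction on the size of the ground set, and no common decomposition is assumed. As far as we know, the theorem is new already for two copies of the topological cycle matroid of a countable graph.

The proof uses only one property of these matroids. They admit a sequence of finer and finer partitions into sets of finite connectivity, along which circuits can be approximated. We call such a sequence a \emph{sieve}, and a matroid admitting one \emph{sieved}; see Definition~\ref{sieve}.

\begin{thm}\label{main}
Every countable family of sieved matroids on a common ground set satisfies Packing/Covering. Moreover, $P$ can be chosen as a union of countable sets $X$ for which the restrictions $M_i|X$ have a packing.
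\end{thm}

Finitary matroids, countable cofinitary matroids and algebraic cycle matroids are sieved too, so they may be mixed freely with the matroids of Theorem~\ref{graphs}. We obtain necessary and sufficient conditions for the existence of packings and of coverings (Corollary~\ref{criteria}), as well as the following two consequences.

\begin{cor}\label{forests}
Let $M$ be the topological cycle matroid of a graph $G$ and let $1\le k\le\aleph_0$. Then $E(G)$ is a union of $k$ independent sets of $M$, or some nonempty countable edge set is spanned by each of $k$ disjoint subsets of itself.
\end{cor}

\begin{cor}\label{intersection}
Let $M$ be a sieved matroid on $E$, for instance a topological cycle matroid. Let $M'$ be a matroid on $E$ that is cofinitary, or a direct sum of countable finitary matroids, or of the form $M_\Phi(H)$ with $H$ locally finite and $\Phi$ an $F_\sigma$ set. Then there is a common independent set $J\,\dot\cup\,J'$ with $\cl_M(J)\cup\cl_{M'}(J')=E$.
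\end{cor}

We do not settle Packing/Covering for arbitrary Borel sets of ends, nor the Intersection Conjecture for two topological cycle matroids.

Our proof uses waves, as in \cite{AZ,BC1}. Its plan, to span one element at a time while absorbing the tight sets that arise, follows Jo\'o \cite{J1}. Lemma~\ref{onemore} plays the role of his key lemma. Two further difficulties have to be overcome. First, circuits are infinite, so no element is spanned for good after finitely many steps. We therefore split the matroid along separations of finite order, which confines a circuit without choosing it. Second, the obstruction to spanning an element may be uncountable. We assemble it from countable pieces, which we show do not interfere with each other.

Section~\ref{prelims} collects background. Sections~\ref{sieves} and~\ref{waves} develop the properties of sieves and waves needed for the proof of Theorem~\ref{main} in Section~\ref{proof}. The remaining results are derived in Section~\ref{apps}.

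\section{Preliminaries}\label{prelims}

Matroids are those of \cite{axioms}, and countable includes finite. The ground set of $M$ is $E$ unless stated otherwise, and $M/N$ means $M/(E\cap N)$. A set is \emph{coindependent} if its complement is spanning. A \emph{coloop of a set} $R$ is a coloop of $M|R$. We often use the following fact.
\begin{equation}\label{coloop}
\text{If $R'\se R$ spans $R$ and $t$ is a coloop of $R$, then $R'-t$ spans $R-t$.}
\end{equation}

A \emph{model} is a countable elementary submodel of $H(\theta)$, for a fixed sufficiently large regular cardinal $\theta$; see \cite{S}. Every countable element of a model is a subset of it.

\subsection{Connectivity}

For disjoint sets $T$ and $O$, let $\nu(T,O)\in\mathbb N\cup\{\infty\}$ be the number of elements of $T$ outside a base of $T$ in $M/O$. This is increasing in both arguments. For disjoint $T$, $T'$ and $O$ we have
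\begin{equation}\label{add}
\nu(T\cup T',O)=\nu(T,O)+\nu(T',O\cup T).
\end{equation}
The \emph{rank of $A$ over $B$} is the rank of $A\sm B$ in $M/B$.

The \emph{connectivity} $\lambda(A)$ of $A$ is $\nu(B\cup B',\emptyset)$, where $B$ and $B'$ are bases of $A$ and $E\sm A$. It is well defined, submodular and invariant under duality, and it does not increase in minors \cite{BW}. A \emph{separator} is a set of connectivity $0$. By \emph{splitting $M$ along $A$} we obtain the matroid $M^A=M|A\oplus M\sm A$.

\begin{lem}\label{conn}
Let $A$ have finite connectivity in $M$.
\begin{enumerate}[(a)]
\item $\nu_M(T,O)\le\nu_{M^A}(T,O)+\lambda(A)$ for all disjoint $T$ and $O$.
\item If $D$ is coindependent, then $A$ has finite rank over $A\sm D$.
\item Every $C\se E\sm A$ has a subset $Z$, covered by finitely many circuits, with $(M/Z)|A=(M/C)|A$.
\item If all circuits are countable, then $M/Z=M^A/Z$ for some countable $Z$.
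\end{enumerate}
\end{lem}

\begin{proof}
Every independent set of $M^A$ becomes independent in $M$ after removing at most $\lambda(A)$ elements. This gives (a). For (b), extend a base $B_0$ of $A\sm D$ to a base $B$ of $A$. Together with a base of $E\sm A$, the set $B_0$ spans $M$. Hence $|B\sm B_0|\le\lambda(A)$.

For (c), take bases $B$ of $A$ and $B'$ of $C$, and a base $B_0\cup B'$ of $B\cup B'$ with $B_0\se B$. Then $B\sm B_0$ is finite. Let $Z$ consist of the elements of $B'$ in the fundamental circuits of the elements of $B\sm B_0$. In $M/Z$, the sets $B_0$ and $B'\sm Z$ are bases of $A$ and $C\sm Z$, and their union is independent. So contracting $C\sm Z$ has no further effect on $A$.

By (c) there are countable sets $Z_1\se E\sm A$ and $Z_2\se A$ such that $A$ is a separator of $M/Z_1$ and $E\sm A$ is a separator of $M/Z_2$. Then $Z=Z_1\cup Z_2$ satisfies (d).
\end{proof}

\subsection{Graphs}

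The material of this subsection is needed only in Section~\ref{apps}. For a finite vertex set $S$ and an end $\omega$ of $G$, let $C(S,\omega)$ be the component of $G-S$ in which $\omega$ lives. These components define the basic neighbourhoods of $\omega$ in the space $|G|$ formed by $G$ and its ends. A \emph{topological cycle} is a homeomorphic copy of the unit circle in $|G|$.

\begin{thm}[Carmesin \cite{C}]\label{psi}
For every Borel set $\Psi$ of undominated ends of $G$, the edge sets of the topological cycles all of whose ends lie in $\Psi$ are the circuits of a matroid $M_\Psi(G)$. Its cocircuits are the bonds with no end of $\Psi$ in their closure.
\end{thm}

In a rooted tree-decomposition with parts $P_t$, we place every edge in exactly one part. We write $E_t$ for the set of edges in the parts $P_w$ with $w\ge t$.

\begin{thm}[Carmesin \cite{C2}; see {\cite[Theorem 2.1 and Remark 2.2]{C}}]\label{td}
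Every connected graph has a rooted tree-decomposition of finite adhesion such that mapping each undominated end to the end of the tree in which it lives is a bijection. Consecutive adhesion sets along any path from the root are disjoint. For every child $u$ of a node $t$, the set $\bigcup_{w\ge u}V(P_w)\sm V(P_t)$ is connected.
\end{thm}

In this decomposition each vertex occurs at no more than two heights. So if $t_0t_1\ldots$ is the ray from the root that belongs to an undominated end $\omega$, and $S$ is a finite vertex set, then the connected sets above eventually avoid $S$. Hence
\begin{equation}\label{converge}
\textstyle\bigcup_{w\ge t_k}V(P_w)\se C(S,\omega)\quad\text{for all large }k.
\end{equation}

\section{Sieves}\label{sieves}

\begin{dfn}\label{sieve}
Let $\Pcal_0,\Pcal_1,\ldots$ be partitions of $E$, each refining the previous one. A set is \emph{$n$-bounded} if it meets only finitely many parts of $\Pcal_n$. The sequence is a \emph{sieve} for $M$ if the following hold.
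\begin{itemize}
\item[(S1)] Every part of every $\Pcal_n$ has finite connectivity.
\item[(S2)] For every $e\in E$ there is an $n$ with $\{e\}\in\Pcal_n$.
\item[(S3)] Every circuit is $n$-bounded for all $n$.
\item[(S4)] If $A_0\supseteq A_1\supseteq\ldots$, and each $A_n$ is $n$-bounded and spans $e$, then $\bigcap_nA_n$ spans $e$.
\end{itemize}
\end{dfn}

By (S2) and (S3), all circuits of a sieved matroid are countable. A finitary matroid is sieved: take all parts to be singletons. So is a cofinitary matroid on a countable set $\{e_0,e_1,\ldots\}$: let $\Pcal_n$ consist of the first $n$ singletons and the set of the remaining elements. Here (S4) holds because a finite cocircuit avoiding $\bigcap_nA_n$ avoids some $A_n$.

Direct sums of sieved matroids are sieved. If $K$ arises from $M$ by deletions and finitely many splits, then the traces on $E(K)$ of a sieve for $M$ form a sieve for $K$. Contraction needs an argument.

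\begin{lem}\label{minor}
Let $M$ be sieved and $C\se E$. Then $M/C$ is sieved. Moreover, for every countable $X\se E\sm C$ there is a countable $Z\se C$ with $(M/Z)|X=(M/C)|X$.
\end{lem}

\begin{proof}
Consider a sequence $Q_0\supseteq Q_1\supseteq\ldots$ in which $Q_n$ is a union of finitely many parts of $\Pcal_n$. Put $C_{-1}=C$. Recursively let $Z_n\se C_{n-1}\sm Q_n$ be given by Lemma~\ref{conn}(c), applied to $Q_n$ and $C_{n-1}\sm Q_n$, and put
\[ C_n=(C_{n-1}\cap Q_n)\cup Z_n. \]
We make these choices so that $Z_n$ depends only on $Q_0,\ldots,Q_n$. The sets $C_n$ decrease, and $C_n$ is $n$-bounded. By induction on $n$,
\begin{equation}\label{thread}
\text{if }Y+e\se Q_n\text{ and }e\in\cl(Y\cup C),\text{ then }e\in\cl(Y\cup C_n).
\end{equation}

The traces of the $\Pcal_n$ clearly satisfy (S1)--(S3) in $M/C$. Given $A_n$ and $e$ as in (S4), let $Q_n$ be the union of the parts of $\Pcal_n$ meeting $A_n+e$. By \eqref{thread} we can apply (S4) in $M$ to the sets $A_n\cup C_n$. This gives (S4) in $M/C$.

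Now let $Z$ be the union of the sets $Z_n$ over all finite sequences $Q_0,\ldots,Q_n$ made up of parts that meet $X$. This set is countable. Suppose that $Y+e\se X$ and $e\in\cl(Y\cup C)\sm Y$. We must show that $e\in\cl(Y\cup Z)$, and may assume that $Y+e$ lies in a circuit. Let $Q_n$ be the union of the parts of $\Pcal_n$ meeting $Y+e$. By \eqref{thread} and (S4), the set $Y\cup\bigcap_nC_n$ spans $e$. By (S2), each element of $\bigcap_nC_n$ lies outside some $Q_n$, and so lies in $Z_n\se Z$.
\end{proof}

The next lemma replaces the finite character of closure in finitary matroids.

\begin{lem}\label{stable}
Let $\Pcal$ be one of the partitions of a sieve, and let $K_0,K_1,\ldots$ be sets whose closures increase. Suppose that for each $L\in\Pcal$, either $K_k\cap L$ does not depend on $k$, or $L$ has finite rank over some $K_k$. Then $\cl(\bigcup_kK_k)=\bigcup_k\cl(K_k)$.
\end{lem}

\begin{proof}
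Once the rank of $L$ over $K_k$ is finite, it drops whenever $\cl(K_k)\cap L$ grows. So for every part $L$, the set $L\cap\bigcup_kK_k$ is spanned by a single $K_k$. The lemma follows by (S3).
\end{proof}

\section{Waves and cowaves}\label{waves}

It is convenient to encode a family of matroids by a single one. A \emph{paired matroid} is a matroid together with a set of disjoint two-element subsets of its ground set, the \emph{pairs}. If $\{x,y\}$ is a pair, then $\ov x=y$ is the \emph{mate} of $x$. Splitting retains the pairs. Deleting a set retains the pairs that avoid it, so the mate of a deleted element becomes unpaired. In this section and the next, all matroids are paired.

A \emph{choice} is a set $D$ of paired elements that includes no pair. We think of $D$ as being discarded and of $\ov D=\{\ov x\mid x\in D\}$ as being kept. The \emph{support} of $D$ is $[D]=D\cup\ov D$. A choice $D$ is a \emph{wave} if $\ov D$ spans $D$. It is a \emph{cowave} if no circuit of $M\sm D$ meets $\ov D$. We call $M$ \emph{coloose} if its only cowave is the empty one.

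The first lemma is a version of the results on maximal waves in \cite{AZ,BC1}.

\begin{lem}\label{union}
Any union of supports of waves is the support of a wave, and likewise for cowaves. In particular there is a \emph{maximal} cowave $W$, whose support includes that of every cowave. The matroid $M\sm[W]$ is coloose, and so is $M\sm D$ for every choice $D$ with $[D]=[W]$.
\end{lem}

\begin{proof}
Well-order the given choices $D_\alpha$. Let $D$ agree on each pair with the first $D_\alpha$ whose support includes that pair. If the $D_\alpha$ are waves, then $\ov D$ spans each $[D_\alpha]$ by induction on $\alpha$. Suppose that they are cowaves and that a circuit of $M\sm D$ meets $\ov D$. Take the first $\alpha$ such that it meets $[D_\alpha]$. Then it avoids $D_\alpha$ and meets $\ov{D_\alpha}$, a contradiction.

If $W'$ is a cowave of $M\sm[W]$, then $W\cup W'$ is a cowave of $M$, so $W'$ is empty. Finally, if $[D]=[W]$, then every cowave of $M\sm D$ is a cowave of $M\sm[W]$.
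\end{proof}

The \emph{surplus} of a choice $D$ is $s(D)=\nu(\ov D,E\sm[D])$. It depends only on the contraction of $M$ onto $[D]$, and it vanishes precisely for cowaves. We call $D$ \emph{small} if $s(D)$ is finite. A small choice is \emph{optimal} if its surplus is least among the choices with the same support. By \eqref{add} and Lemma~\ref{conn}(a), we have the following.

\begin{lem}\label{additive}
Let $D$ be a small choice of $M$. Let $K$ arise from $M\sm D$ by finitely many splits along sets of finite connectivity. If $D'$ is a small choice of $K$, then $D\cup D'$ is a small choice of $M$.\qed
\end{lem}

\begin{lem}\label{swap}
Let $D$ be an optimal choice of a coloose matroid $M$. Then $D$ is coindependent. Moreover, for every pair $p\se[D]$ there is an optimal choice $D'$ with the same support such that some circuit of $M\sm D'$ meets $p$.
\end{lem}

\begin{proof}
If $u\in\ov D$ lies in a circuit of $M\sm D$, we may \emph{swap} it, that is, replace $D$ by $D-\ov u+u$. This lowers the surplus by one if $\ov u\notin\cl(E\sm D)$, and leaves it unchanged otherwise. By optimality only the second case occurs. So swaps preserve both optimality and the flat $\cl(E\sm D)$.

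Let $\Dcal$ be the set of choices reachable from $D$ by finitely many swaps, and let $D_0=\bigcap\Dcal$. Let $t\in\ov{D_0}$. As $t$ can never be swapped, it is a coloop of $M\sm D'$ for all $D'\in\Dcal$. Hence a swap cannot shrink $\cl((E\sm D')-t)$. Nor can it enlarge this flat, since the larger flat would contain $t$. Thus one flat avoiding $t$ includes all the sets $(E\sm D')-t$, and so includes $(E\sm D_0)-t$.

This shows that $D_0$ is a cowave, so it is empty. Therefore every pair in $[D]$ is swapped in some sequence of swaps. Both assertions follow.
\end{proof}

Next we restore colooseness after a deletion or a split, without losing any span.

\begin{lem}\label{repair}
Let $M$ be coloose.
\begin{enumerate}[(a)]
\item If $t$ is unpaired, then every cowave of $M\sm t$ is small in $M$ and coindependent in $M\sm t$.
\item If $A$ has finite connectivity, then $M$ has a small coindependent choice $D$ such that $M^A\sm D$ is coloose and $[D]$ is the support of a cowave of $M^A$.
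\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ be a nonempty cowave of $M\sm t$. Its surplus in $M$ is at most $1$. As $M$ is coloose, $D$ is optimal, and hence coindependent in $M$. Moreover, some circuit of $M\sm D$ meets $\ov D$, and this circuit must contain $t$. So $D+t$ is coindependent in $M$, proving (a).

A maximal cowave of $M^A$ is small in $M$ by Lemma~\ref{conn}(a). An optimal choice of $M$ with the same support satisfies (b), by Lemmas~\ref{union} and~\ref{swap}.
\end{proof}

\begin{lem}\label{countable}
In a coloose matroid whose circuits are countable, every small choice is countable.
\end{lem}

\begin{proof}
We may assume that the choice $D$ is optimal. Pick a finite $Z\se\ov D$ such that $\ov D\sm Z$ is a base of $\ov D$ in $M/(E\sm[D])$. Then $R=E\sm(D\cup Z)$ is spanning, and the elements of $\ov D\sm Z$ are coloops of $R$. For each $u\notin R$ fix a circuit $C_u\se R+u$ through $u$. There is a countable union of pairs $U\se[D]$ that includes $Z$ and includes $C_u\cap\ov D$ for every $u\in U\sm R$. For $t\in\ov D\sm U$, the set $R-t$ spans $U$ but not $t$. So $D\sm U$ is a cowave, and hence empty.
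\end{proof}

The last lemma of this section is what allows us to handle uncountable ground sets. The choice $D$ in it need not belong to the model.

\begin{lem}\label{reflect}
Let $M$ be sieved and coloose, and let $N$ be a model containing $M$. If a small choice $D$ meets $N$, then some circuit included in $N\sm D$ meets $\ov D$.
\end{lem}

\begin{proof}
First we show that $[D]\cap N$ is included in a countable set $H\in N$. We use induction on $s(D)$, for all $M$ and $D$ at once. There is nothing to show if $[D]$ avoids $N$. Otherwise pick a pair $p\se[D]\cap N$. By Lemma~\ref{swap} we may assume that the element $t\in p\cap\ov D$ lies in a circuit of $M\sm D$.

Let $W\in N$ be a maximal cowave of $M\sm p$, and put $H_0=p\cup[W]$. This is the support of a choice of surplus at most $1$, so it is countable by Lemma~\ref{countable}. The matroid $M\sm H_0$ is sieved and coloose, and lies in $N$. In it, the surplus of $D\sm H_0$ is at most
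\[ \nu(\ov D-t,E\sm[D])=s(D)-1. \]
The induction hypothesis now gives $H$, which we may take to be a subset of $E$.

The choice $D\cap N=D\cap H$ is nonempty, so it is not a cowave. Hence some $t\in\ov D\cap N$ is spanned by $(H\sm D)-t$ in $M/(E\sm H)$. By Lemma~\ref{minor} and elementarity, there is a countable $Z\in N$ with $Z\se E\sm H$ and $(M/Z)|H=M/(E\sm H)$. So $t$ lies in a circuit within $(H\sm D)\cup Z\se N\sm D$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $M$ be sieved and coloose, and let $\Pcal$ be one of the partitions of its sieve. The words \emph{part} and \emph{bounded} refer to $\Pcal$. For a finite set $\Lcal$ of parts, let $M^\Lcal$ arise from $M$ by splitting along each of them.

\begin{dfn}
A \emph{state} $\sigma$ consists of a small coindependent choice $D_\sigma$ of $M$ and a finite set $\Lcal_\sigma$ of parts such that $M_\sigma=M^{\Lcal_\sigma}\sm D_\sigma$ is coloose. Its \emph{secured set} is
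\[ S(\sigma)=\Big(\bigcup\Lcal_\sigma\sm D_\sigma\Big)\cup\ov{D_\sigma}. \]
A state $\tau$ \emph{extends} $\sigma$ if $D_\sigma\se D_\tau$, $\Lcal_\sigma\se\Lcal_\tau$, and $D_\tau\sm D_\sigma$ is coindependent in $M_\sigma$.
\end{dfn}

The pair $(\emptyset,\emptyset)$ is the \emph{trivial} state. Every $D_\sigma$ is countable by Lemma~\ref{countable}. Extension is transitive. If $\tau$ extends $\sigma$, then $L\sm D_\tau$ spans $L\sm D_\sigma$ for each $L\in\Lcal_\sigma$. In particular, the subset $S(\sigma)\sm D_\tau$ of $S(\tau)$ spans $S(\sigma)$. By Lemma~\ref{repair}(b), applied to $M_\sigma$, and Lemma~\ref{additive},
\begin{equation}\label{extend}
\text{for each part $L$, every state has an extension $\tau$ with $L\in\Lcal_\tau$.}
\end{equation}

Most of the work goes into the following lemma.

\begin{lem}\label{onemore}
For every state $\sigma$ and every $z\in E$ there is a state $\tau$ such that $S(\tau)$ spans $S(\sigma)+z$.
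\end{lem}

Before proving it, we show how it implies the theorem.

\begin{cor}\label{bounded}
Every bounded set $A$ is spanned by $\bigcup\Lcal_\sigma\sm D_\sigma$ for some state $\sigma$.
\end{cor}

\begin{proof}
By \eqref{extend} and Lemma~\ref{conn}(b), $A$ has finite rank over the secured set of some state. So finitely many applications of Lemma~\ref{onemore} give a state $\tau$ such that $S(\tau)$ spans $A$. By \eqref{extend} we may assume that $\Lcal_\tau$ covers $A$. Then $A$ has finite rank over $\bigcup\Lcal_\tau\sm D_\tau$. As circuits are bounded, a bounded subset $B$ of $S(\tau)$ spans $A$. Any extension $\sigma$ of $\tau$ such that $\Lcal_\sigma$ covers $B$ is as required.
\end{proof}

\begin{lem}\label{countablewave}
Let $M$ be sieved and coloose, with all elements paired. Then every pair $p$ lies in the support of a countable wave.
\end{lem}

\begin{proof}
In a sieved coloose matroid $K$ we can \emph{break} any pair $\{x,\ov x\}$ as follows. The element $x$ is not a coloop, since $\{\ov x\}$ is not a cowave. Forget this pair and take a maximal cowave $W$ of $K\sm x$. By Lemmas~\ref{repair}(a) and~\ref{countable}, $W+x$ is a countable coindependent choice of $K$. Deleting it leaves a coloose matroid.

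We construct coloose matroids $M=K_0,K_1,\ldots$, where $K_n$ arises from $M$ by finitely many splits and the deletion of a countable coindependent choice $D_n$. The $D_n$ will increase. Each $K_n$ carries the traces of the sieve $(\Pcal_m)$ of $M$. In each round we activate finitely many of the elements deleted so far, in such a way that every element of $D=\bigcup_nD_n$ is active from some round on. For each active $d$ we maintain a separator $B_n(d)$ of $K_n$ that spans $d$ in $M$. When $d$ is activated, we start with $B_n(d)=E(K_n)$.

In round $n$, pick for each active $d$ a circuit $C_d$ of $M$ with $d\in C_d\se B_n(d)+d$. Apply Corollary~\ref{bounded} to $K_n$, the trace of $\Pcal_n$, and the union of the sets $C_d-d$. Let $\sigma$ be the resulting state. As $B_n(d)$ is a separator of $K_n$, the set
\[ B'(d)=B_n(d)\cap\Big(\bigcup\Lcal_\sigma\sm D_\sigma\Big) \]
spans $C_d-d$, and hence spans $d$ in $M$. It is a separator of $(K_n)_\sigma$.

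Now consider $p$ and the finitely many pairs containing an element $x$ with $\{x\}\in\Lcal_\sigma$. Starting from $(K_n)_\sigma$, break in turn each of these pairs that is still intact, and call the result $K_{n+1}$. Only coindependent sets were deleted, so $B_{n+1}(d)=B'(d)\cap E(K_{n+1})$ still spans $d$. This completes the round.

The set $D$ is a countable choice with $p\se[D]$. For $d\in D$ the sets $B_{n+1}(d)$ are decreasing and $n$-bounded, so their intersection spans $d$ by (S4). Let $x$ be in this intersection. By (S2), in some round we have $\{x\}\in\Lcal_\sigma$, so the pair of $x$ does not stay intact. As $x$ is never deleted, $x\in\ov D$. Thus $D$ is a wave.
\end{proof}

\begin{proof}[Proof that Lemma~\ref{onemore} implies Theorem~\ref{main}]
We use the reduction to two matroids from \cite{BC1}. Take the direct sum of the $M_i$ on $E\times I$. For each $e\in E$ add, as a further summand, a circuit $C_e=\{(e,i)'\mid i\in I\}$ on new elements. Pair $(e,i)$ with $(e,i)'$. As $I$ is countable, the resulting matroid $M$ is sieved. Let $W$ be a maximal cowave of $M$. By Lemmas~\ref{union} and~\ref{countablewave}, applied to $M\sm[W]$, there is a wave $D$ with $[D]=E(M)\sm[W]$.

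Let $P=\{e\mid C_e\se[D]\}$ and $S_i=\{e\mid(e,i)\in\ov D\}$. If $e\in S_i$, then $(e,i)'$ lies in $D$ and is spanned by $\ov D$. So all other elements of $C_e$ lie in $\ov D$. Hence the $S_i$ are disjoint subsets of $P$. Each $S_i$ spans $P$ in $M_i$ because $D$ is a wave.

If $e\notin P$, then the circuit $C_e$ meets $[W]$, and so it meets $W$. Thus the sets $\{e\notin P\mid(e,i)\in\ov W\}$ cover $E\sm P$. They are independent in the matroids $M_i/P$, because $\ov W$ is independent in $M/[D]$.

Finally, for $e\in P$ the circuit $C_e$ lies in the support of a countable wave of $M\sm[W]$, again by Lemmas~\ref{union} and~\ref{countablewave}. The argument above, with this wave in place of $D$, gives a countable set $X$ with $e\in X\se P$ such that the $M_i|X$ have a packing.
\end{proof}

It remains to prove Lemma~\ref{onemore}. From now on all models contain $M$ and its sieve. A set $\Lcal$ of parts \emph{avoids} a set if $\bigcup\Lcal$ does, and a state $\pi$ \emph{avoids} it if $D_\pi$ and $\Lcal_\pi$ do. Models are closed under taking mates, and a part meets a model if and only if it is an element of it. We write $\sigma\cup\pi$ for $(D_\sigma\cup D_\pi,\Lcal_\sigma\cup\Lcal_\pi)$. The next lemma says that states inside and outside a model do not interfere.

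\begin{lem}\label{separate}
Let $N$ be a model and let $\sigma\in N$ be a state.
\begin{enumerate}[(a)]
\item $M_\sigma/N=M/N$. In particular, a coindependent set of $M$ that avoids $N$ is coindependent in $M_\sigma$.
\item Let $D$ be a small choice of $M$ and $\Lcal$ a finite set of parts, both avoiding $N$. Then every cowave of $K=M^{\Lcal_\sigma\cup\Lcal}\sm(D_\sigma\cup D)$ avoids $N$.
\item If $\pi$ is a state avoiding $N$, then $\sigma\cup\pi$ is a state extending $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{conn}(d) there is a countable $Z\se E\sm D_\sigma$ with $M_\sigma/Z=(M\sm D_\sigma)/Z$. As $D_\sigma$ is countable and coindependent, we may enlarge $Z$ so that it spans $D_\sigma$. Then $M_\sigma/Z=M/(Z\cup D_\sigma)$. We may take $Z\in N$, which gives (a).

For (b), note that $D$ is small in $M_\sigma$ by (a). Let $W$ be a cowave of $K$. Then $D\cup W$ is small in $M_\sigma$ by Lemma~\ref{additive}. Suppose that $W$ meets $N$. By Lemma~\ref{reflect}, some circuit of $M_\sigma$ within $N\sm W$ meets $\ov D\cup\ov W$. Lying in $N$, it avoids $[D]$ and $\bigcup\Lcal$. So it is a circuit of $K\sm W$ meeting $\ov W$, a contradiction.

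For (c), the choice $D_\pi$ is small and coindependent in $M_\sigma$ by (a). So $D_\sigma\cup D_\pi$ is small and coindependent in $M$. Let $K$ be as in (b), for $D_\pi$ and $\Lcal_\pi$. By (a), both $K/N$ and $M_\pi/N$ are equal to
\[ \bigoplus_{L\in\Lcal_\pi}M|(L\sm D_\pi)\ \oplus\ (M/N)\sm\Big(D_\pi\cup\bigcup\Lcal_\pi\Big). \]
By (b), every cowave of $K$ is therefore a cowave of $M_\pi$, and so is empty.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{onemore}]
Suppose that the lemma fails for a state $\sigma^*$ and an element $z$. We shall find a nonempty cowave of $M$.

By transfinite recursion we construct models $N_\alpha$ and states $\sigma_{\alpha,k}\in N_\alpha$ for $k\in\mathbb N$. At stage $\alpha$ put
\[ V_\alpha=E\cap\bigcup_{\beta<\alpha}N_\beta,\qquad F_\alpha=\bigcup_{\beta<\alpha}\ \bigcup_{k}S(\sigma_{\beta,k}). \]
Every part meeting $F_\alpha$ meets $V_\alpha$. The construction will ensure that every part $L$ meeting $V_\alpha$ belongs to some $\Lcal_{\sigma_{\beta,k}}$ with $\beta<\alpha$. So for such a part,
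\begin{equation}\label{old}
L\sm V_\alpha\se F_\alpha,\quad\text{and $L$ has finite rank over $F_\alpha$.}
\end{equation}
Applying Lemma~\ref{separate}(a) to each of the states $\sigma_{\beta,k}$, we also see:
\begin{equation}\label{robust}
\text{if $Y$ is coindependent in $M$ and avoids $V_\alpha$, then $F_\alpha\sm Y$ spans $F_\alpha$.}
\end{equation}

An \emph{$\alpha$-state} is a state avoiding $V_\alpha$. For such a state let
\[ R_\alpha(\sigma)=(F_\alpha\sm D_\sigma)\cup S(\sigma). \]
This set avoids $D_\sigma$, and it spans $F_\alpha$ by \eqref{robust}. For $\alpha$-states $\sigma$ and $\tau$, write $\sigma\to_\alpha\tau$ if $\Lcal_\sigma\se\Lcal_\tau$ and $R_\alpha(\sigma)\cap R_\alpha(\tau)$ spans $R_\alpha(\sigma)$. Let $\le_\alpha$ be the transitive closure of this reflexive relation.

\begin{sublem}\label{steps}
Let $\sigma$ be an $\alpha$-state.
\begin{enumerate}[(a)]
\item If an $\alpha$-state $\tau$ extends $\sigma$, then $\sigma\to_\alpha\tau$.
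\item If a part $L$ avoids $V_\alpha$, then some $\alpha$-state $\tau$ with $L\in\Lcal_\tau$ extends $\sigma$.
\item If $x\in D_\sigma$ and $\ov x$ is not a coloop of $R_\alpha(\sigma)$, then there is an $\alpha$-state $\tau$ with $\sigma\to_\alpha\tau$ and $x\in R_\alpha(\tau)$.
\end{enumerate}
\end{sublem}

\begin{proof}
In (a), the intersection $R_\alpha(\sigma)\cap R_\alpha(\tau)$ includes $F_\alpha\sm D_\tau$ and $S(\sigma)\sm D_\tau$. These sets span $F_\alpha$ and $S(\sigma)$, respectively.

For (b), use the extension from \eqref{extend}. The newly deleted elements lie in the support of a cowave of $M^{\Lcal_\sigma+L}\sm D_\sigma$. This support avoids every $N_\beta$ with $\beta<\alpha$, by Lemma~\ref{separate}(b) applied with the trivial state of $N_\beta$.

For (c), let $t=\ov x$ and $D=D_\sigma-x+t$. The choice $D$ is small. By assumption $D_\sigma+t$ is coindependent in $M$. Let $W$ be a maximal cowave of $M^{\Lcal_\sigma}\sm D$. It avoids $V_\alpha$ by Lemma~\ref{separate}(b), as before. It is also a cowave of $M_\sigma\sm t$. So by Lemma~\ref{repair}(a) it is coindependent in $M_\sigma\sm t$. Hence $Y=(D_\sigma+t)\cup W$ is coindependent in $M$. By Lemmas~\ref{union} and~\ref{additive}, $\tau=(D\cup W,\Lcal_\sigma)$ is an $\alpha$-state, and $x\in\ov{D_\tau}\se R_\alpha(\tau)$.

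The set $R_\alpha(\sigma)\sm Y$ lies in $R_\alpha(\tau)$. It spans $F_\alpha$ by \eqref{robust}, and it spans $S(\sigma)-t$ since $W$ is coindependent in $M_\sigma\sm t$. So it spans $R_\alpha(\sigma)-t$, and therefore also $t$.
\end{proof}

Call an element $x$ \emph{dead} at an $\alpha$-state $\sigma$ if $x\notin R_\alpha(\tau)$ for all $\tau\ge_\alpha\sigma$.

We can now describe stage $\alpha$. If $V_\alpha=E$, we stop. Otherwise let $N_\alpha$ be a model containing $V_\alpha$, $F_\alpha$ and an element of $E\sm V_\alpha$. For $\alpha=0$ we also require $\sigma^*,z\in N_0$ and put $\sigma_{0,0}=\sigma^*$. For $\alpha>0$ let $\sigma_{\alpha,0}$ be trivial. The elements of $(E\cap N_\alpha)\sm V_\alpha$ are said to have \emph{stage} $\alpha$. Choose $\alpha$-states $\sigma_{\alpha,0}\le_\alpha\sigma_{\alpha,1}\le_\alpha\ldots$ in $N_\alpha$ with the following properties.
\begin{itemize}
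\item[(A)] Every part meeting $N_\alpha$ but not $V_\alpha$ lies in $\Lcal_{\sigma_{\alpha,k}}$ for all large $k$.
\item[(B)] Every element of stage $\alpha$ is either dead at some $\sigma_{\alpha,k}$ or lies in $R_\alpha(\sigma_{\alpha,k})$ for infinitely many $k$.
\end{itemize}
These are countably many tasks. Each can be met by Sublemma~\ref{steps} or by the definition of deadness, and by elementarity it can be met within $N_\alpha$. This completes the recursion. Say it stops at stage $\gamma$.

Let $D^*$ be the set of elements for which, at their own stage, the first alternative in (B) holds. As $R_0(\tau)=S(\tau)$, and spans increase along $\le_0$, our assumption gives $z\in D^*$. We show that $D^*$ is a cowave.

Fix $x\in D^*$, of stage $\beta$ say. Pick $k_0$ so large that $x$ is dead at $\sigma_{\beta,k_0}$ and lies in $F_\beta\cup\bigcup\Lcal_{\sigma_{\beta,k_0}}$. This is possible by (A) and \eqref{old}. Then $x\in D_\tau$ for every $\tau\ge_\beta\sigma_{\beta,k_0}$. So $x$ has a mate $t$, also of stage $\beta$, and by Sublemma~\ref{steps}(c),
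\begin{equation}\label{locked}
\text{$t$ is a coloop of $R_\beta(\tau)$ for every $\tau\ge_\beta\sigma_{\beta,k_0}$.}
\end{equation}
In particular $t\notin D^*$. Thus $D^*$ is a choice, and it remains to show that $(E\sm D^*)-t$ does not span $t$.

For $\beta<\alpha\le\gamma$ put
\[ H_\alpha=\bigcup_{k\ge k_0}\big(R_\beta(\sigma_{\beta,k})-t\big)\ \cup\bigcup_{\beta<\delta<\alpha}\ \bigcup_kS(\sigma_{\delta,k}). \]
Then
\begin{equation}\label{H}
F_\alpha\se\cl(H_\alpha+t)\qquad\text{and}\qquad F_\alpha\sm V_{\beta+1}\se H_\alpha.
\end{equation}
The first inclusion holds because the sets $R_\beta(\sigma_{\beta,k})$ span $F_\beta$ and have increasing closures. For the second, the supports of the choices $D_{\sigma_{\beta,k}}$ lie in $N_\beta$. So every element of $F_{\beta+1}\sm V_{\beta+1}$ lies in $R_\beta(\sigma_{\beta,k})$ for all large $k$.

\begin{sublem}\label{hyperplane}
If $\beta<\alpha\le\gamma$ and $\pi$ is an $\alpha$-state, then $H_\alpha\cup S(\pi)$ does not span $t$.
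\end{sublem}

\begin{proof}
We use induction on $\alpha$. First let $\alpha=\beta+1$. For $k\ge k_0$ put
\[ K_k=\big(R_\beta(\sigma_{\beta,k})-t\big)\cup S(\pi). \]
The closures of these sets increase, by \eqref{locked} and \eqref{coloop}. By Lemma~\ref{separate}(c), $\tau=\sigma_{\beta,k}\cup\pi$ is a $\beta$-state extending $\sigma_{\beta,k}$, so $\sigma_{\beta,k}\to_\beta\tau$. Also $S(\pi)\se R_\beta(\tau)-t$. By \eqref{locked} and \eqref{coloop}, the set $R_\beta(\tau)-t$ spans $K_k$ but not $t$. So no $K_k$ spans $t$. If a part $L$ avoids $N_\beta$, then $K_k\cap L$ does not depend on $k$. Every other part has finite rank over some $K_k$, by (A), Lemma~\ref{conn}(b) and \eqref{old}. By Lemma~\ref{stable}, the set $\bigcup_kK_k=H_{\beta+1}\cup S(\pi)$ does not span $t$.

Next we pass from $\alpha>\beta$ to $\alpha+1$. Suppose that $\sigma\to_\alpha\tau$. Then $F_\alpha\cup(S(\sigma)\cap S(\tau))$ spans $S(\sigma)$. By \eqref{H}, so does $(H_\alpha+t)\cup(S(\sigma)\cap S(\tau))$. By the induction hypothesis, $t$ is a coloop of $(H_\alpha+t)\cup S(\sigma)$. Hence $H_\alpha\cup S(\tau)$ spans $S(\sigma)$, by \eqref{coloop}. So for an $(\alpha+1)$-state $\pi$, the sets
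\[ K_k=H_\alpha\cup S(\sigma_{\alpha,k})\cup S(\pi) \]
have increasing closures. By Lemma~\ref{separate}(c), $\sigma_{\alpha,k}\cup\pi$ is an $\alpha$-state, and its secured set spans $S(\sigma_{\alpha,k})\cup S(\pi)$. By the induction hypothesis, no $K_k$ spans $t$. As before, parts avoiding $N_\alpha$ meet all $K_k$ in the same set. The other parts have finite rank over some $K_k$, by (A), Lemma~\ref{conn}(b), \eqref{old} and \eqref{H}. Lemma~\ref{stable} completes this step.

Finally let $\alpha$ be a limit. For each part $L$, the set $H_\delta\cap L$ is constant for all large $\delta<\alpha$. Indeed, if $L$ avoids $V_\alpha$, then this set is empty. Otherwise $L$ meets $V_\delta$ for some $\delta$ with $\beta<\delta<\alpha$. Then $L\sm V_\delta\se H_\delta$ by \eqref{old} and \eqref{H}, and everything added later avoids $V_\delta$. As circuits are bounded, if $H_\alpha\cup S(\pi)$ spanned $t$, then so would $H_\delta\cup S(\pi)$ for some $\delta$ with $\beta<\delta<\alpha$. But $\pi$ is also a $\delta$-state, so this contradicts the induction hypothesis.
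\end{proof}

Taking $\pi$ trivial, we find that $H_\gamma$ does not span $t$. So it suffices to show that every $y\in(E\sm D^*)-t$ lies in $H_\gamma$. Let $\alpha$ be the stage of $y$. By (B), $y$ lies in infinitely many of the sets $R_\alpha(\sigma_{\alpha,k})$, and in particular in $F_{\alpha+1}$. If $\alpha=\beta$, we are done. If $\alpha<\beta$, then $y\in F_\beta\cap V_\beta\se R_\beta(\sigma_{\beta,k_0})$. If $\alpha>\beta$, then $y\in F_\gamma\sm V_{\beta+1}\se H_\gamma$ by \eqref{H}.

Thus $D^*$ is a nonempty cowave, although $M$ is coloose. This proves Lemma~\ref{onemore}, and with it Theorem~\ref{main}.
\end{proof}

\section{Consequences of Theorem~\ref{main}}\label{apps}

To apply the theorem to graphs, we construct sieves from the tree-decomposition of Theorem~\ref{td}.

\begin{lem}\label{graphsieve}
If $\Psi$ is a $G_\delta$ subset of the space of undominated ends of $G$, then $M_\Psi(G)$ is sieved. If $G$ is locally finite and $\Phi$ is an $F_\sigma$ set of ends, then the dual of $M_\Phi(G)$ is sieved.
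\end{lem}

\begin{proof}
The set of undominated ends is Borel \cite{C}, so $M_\Psi(G)$ is defined. We may assume that $G$ is connected. Let $O_0\supseteq O_1\supseteq\ldots$ be open sets of ends such that $\Psi$ consists of the undominated ends in $\bigcap_nO_n$. Take a tree-decomposition as in Theorem~\ref{td}. Consider the nodes $t$ of height at least $n$ such that every ray from the root through $t$ belongs to an end in $O_n$. Let $T_n$ be the set of minimal such nodes. By \eqref{converge}, the ray of every end in $\Psi$ meets $T_n$.

Let $\Pcal_n$ consist of the nonempty sets $E_t$ with $t\in T_n$ and the singletons of all other edges. Every node of $T_{n+1}$ lies at or above a node of $T_n$, so $\Pcal_{n+1}$ refines $\Pcal_n$. The condition on heights gives (S2).

For (S1), let $B$ and $B'$ be bases of $E_t$ and its complement. Let $S$ be the finite set of vertices incident with edges on both sides. A topological cycle giving a circuit in $B\cup B'$ is cut by $S$ into at most $|S|$ arcs, each with all its edges in $B$ or all in $B'$. Two vertices are joined by at most one such arc with edges in $B$, since the union of two would contain a topological cycle, contrary to the independence of $B$. The same holds for $B'$. So $B\cup B'$ includes only finitely many circuits, and $\lambda(E_t)$ is finite.

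For (S3), consider a topological cycle with all its ends in $\Psi$. Each of these ends has a neighbourhood whose edges lie in a single part of $\Pcal_n$. Every other point of the cycle has a neighbourhood meeting at most two of its edges. By compactness, its edge set is $n$-bounded.

Suppose that (S4) fails for $(A_n)$ and $e$. Then some cocircuit $b$ contains $e$ and avoids $\bigcap_nA_n$. Each $A_n$ spans $e$, and so meets $b$. By K\H{o}nig's lemma there are parts $L_0\supseteq L_1\supseteq\ldots$ such that $L_n\in\Pcal_n$ meets $A_n\cap b$. None of them is a singleton, as its element would lie in $b\cap\bigcap_nA_n$. So $L_n=E_{t_n}$ for nodes $t_n\in T_n$ on a common ray from the root. The end belonging to this ray lies in every $O_n$, and hence in $\Psi$. By \eqref{converge} it is in the closure of $b$, contradicting Theorem~\ref{psi}.

For the second assertion, use the same partitions, with $\Psi$ the complement of $\Phi$. The argument for (S1) applies to $M_\Phi(G)$, and connectivity is invariant under duality. A cocircuit of $M_\Phi(G)$ has compact closure, as $G$ is locally finite, and all ends in that closure lie in $\Psi$. So (S3) follows as above. A circuit of $M_\Phi(G)$ has no end of $\Psi$ in its closure, which gives (S4) as above.
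\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}]
All the matroids in question are sieved, by Lemmas~\ref{graphsieve} and~\ref{minor}. Apply Theorem~\ref{main}.
\end{proof}

The same sieve works for Higgs' algebraic cycle matroid, whose circuits are the edge sets of the finite cycles and double rays. It exists precisely when $G$ has no subdivision of the Bean graph \cite{H}. Each of its cocircuits is the set of edges leaving some connected rayless induced subgraph; see \cite{BD,axioms}.

\begin{lem}
Every algebraic cycle matroid is sieved.
\end{lem}

\begin{proof}
Take the partitions above for the set of all undominated ends. For (S1), circuits are now cut into paths and rays, and an independent set includes at most one ray starting at a given vertex. So the same count applies. A vertex dominating a tail of a double ray would yield a subdivided Bean graph. Hence both tails belong to undominated ends, and each eventually lies in a single part of $\Pcal_n$. This gives (S3).

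If (S4) fails, we obtain as above an undominated end $\omega$ and edges of a cocircuit converging to it. So a connected rayless subgraph contains an infinite sequence of vertices converging to $\omega$. By the star-comb lemma, it contains a subdivided infinite star with leaves in this sequence. The centre of the star dominates $\omega$, a contradiction.
\end{proof}

Next we obtain the packing and covering criteria conjectured in \cite{BC1}, for our class of matroids.

\begin{cor}\label{criteria}
Let $(M_i\mid i\in I)$ be a countable family of sieved matroids on $E$.
\begin{enumerate}[(a)]
\item It has a packing if and only if, for every $X\se E$ such that the $M_i/X$ have a covering, they also have a packing.
\item It has a covering if and only if, for every $X\se E$ such that the $M_i|X$ have a packing, they also have a covering.
\end{enumerate}
\end{cor}

\begin{proof}
Packings pass to contractions and coverings pass to restrictions, so the conditions are necessary. Conversely, take $P$ from Theorem~\ref{main}. Under the condition in (a), both the $M_i|P$ and the $M_i/P$ have packings. Under that in (b), both have coverings. In either case the two combine to one for the whole family.
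\end{proof}

\begin{proof}[Proof of Corollary~\ref{forests}]
Apply Theorem~\ref{main} to $k$ copies of $M$. If $P$ is empty, the first alternative holds. Otherwise the second does.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intersection}]
In each case the dual of $M'$ is sieved, by Section~\ref{sieves} or Lemma~\ref{graphsieve}. So $M$ and this dual satisfy Packing/Covering. By \cite[Section 3]{BC1}, this is equivalent to the existence of the required common independent set of $M$ and $M'$.
\end{proof}

\end{document}
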